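\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\MB}{\mathcal{M}_{\mathcal{B}}}
\newcommand{\Icon}[1]{#1\mbox{-}\mathbf{Icon}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\demph}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Icons in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Gurski proved that categories weakly enriched in a symmetric monoidal bicategory, with weak functors and icons, again form a symmetric monoidal bicategory. We give a simpler proof, by showing that the tensor product represents weak functors of two variables. One short calculation shows both that such functors compose and that they factor through the tensor product. The constraints and axioms of a symmetric monoidal bicategory then come from the universal property, and need not be treated one at a time.
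\end{abstract}

\section*{Introduction}

In this paper we give a new proof of the theorem that allows weak enrichment to be iterated. For a monoidal bicategory $\cB$, Cheng and Gurski \cite{cg} construct a bicategory $\Icon{\cB}$. Its 0-cells are the categories weakly enriched in $\cB$, its 1-cells are weak functors, and its 2-cells are an enriched form of Lack's icons \cite{lack}. Their main theorem \cite[Theorem~3.8]{cg} says that $\Icon{\cB}$ is symmetric monoidal whenever $\cB$ is.

It is easy to say what the structure should be: on objects it comes from the product of sets, and on homs it comes from $\cB$. The work lies in showing that each piece of it is a cell of $\Icon{\cB}$. In the direct proof one must show that
\begin{itemize}
\item $X\otimes Y$ and the unit are weak $\cB$-categories;
\item $F\otimes G$, the four structural equivalences and their adjoints are weak functors;
\item $\alpha\otimes\beta$, the constraints of $\otimes$, the naturality cells, units and counits of the equivalences, and the components of seven modifications are icons.
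\end{itemize}
Each item asks for equations between pasting diagrams which mix the constraints of $\cB$ with the enriched composition. Some of these are drawn in \cite{cg} and the rest are indicated.

Our approach is the one used for tensor products of abelian groups: we describe the maps of several variables first. These form a weak multicategory, and we call a weak multicategory \emph{representable} if it has tensor products in the sense of a universal property. The proof has three steps.
\[
\begin{array}{lcl}
\cB \text{ symmetric monoidal} &\Longrightarrow& \text{its multicategory } \MB \text{ is representable}\\[2pt]
\cM \text{ representable} &\Longrightarrow& \Icon{\cM} \text{ is representable}\\[2pt]
\cM \text{ representable} &\Longrightarrow& \text{its unary part is symmetric monoidal.}
\end{array}
\]
The first and third steps do not mention enrichment. The second does not mention the associator, braiding or syllepsis of $\cB$, and rests on the familiar calculation that a composite of weak functors is a weak functor, read forwards and backwards. Of the list above only the first item is still checked, and it becomes a transport of structure. Beyond elementary bicategory theory we assume just the coherence theorem of Gurski and Osorno \cite{go}. The direct proof appeals to that theorem throughout; here it enters only through Lemma~\ref{normal}.

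There are other treatments of parts of the theorem. Carissimi \cite{car} constructs the tensor product of two enriched bicategories over a braided base by string diagram calculations. Stenzel \cite{st2} proves the one-object case, concerning pseudomonoids, from the $\infty$-operadic Additivity Theorem and his comparison of monoidal bicategories with $E_k$-algebras \cite{st1}. His result also covers braided and sylleptic bases, which we do not consider. Garner and Shulman \cite{gs} develop enriched bicategories extensively, but without symmetry or tensor products of enriched bicategories.

Our tools are adapted from earlier work. Representable multicategories are due to Hermida \cite{her}. Saville \cite{sav} studies a bicategorical version, and remarks that it ought to give rise to monoidal bicategories. Deducing the axioms of a symmetric monoidal bicategory from a uniqueness property is the method of \cite{ckww} and \cite{shu}. Calculating with variables in a monoidal bicategory is the idea of Houston's calculus of components \cite{hou}, and the one-dimensional analogue of $\Icon{\cM}$ is studied by Lyubashenko \cite{lyu}. Our contribution is to combine these ideas into a proof of the theorem, and we prove the versions of them that we need.

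Section~\ref{background} recalls the coherence theorem. Section~\ref{multi} introduces weak multicategories and carries out the third step above. Sections~\ref{under} and~\ref{icons} carry out the first and second. In Section~\ref{iteration} we deduce the theorem, and check that the structure obtained is the expected one.

\section{Background on coherence}\label{background}

In this section we fix notation and state the one substantial result that we assume. Functors between bicategories are weak, transformations are pseudonatural, and we use their basic theory as in \cite{gur}. We write $\beta\cdot\alpha$ for vertical composition and suppress the associativity and unit constraints of a bicategory.

A \demph{symmetric monoidal bicategory} is a bicategory $\cB$ with
\begin{itemize}
\item functors $\otimes\colon\cB\times\cB\to\cB$ and $I\colon 1\to\cB$,
\item transformations $a,l,r,R$ for associativity, units and braiding, each part of an adjoint equivalence, and
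\item invertible modifications $\pi,\mu,\lambda,\rho,R_{(-|-,-)},R_{(-,-|-)}$ and a syllepsis, between composites of whiskerings of these transformations and their adjoints,
\end{itemize}
subject to ten axioms, displayed in \cite[Section~2]{cg}. We need only the form of those axioms, which we now describe.

\begin{definition}
Let $S$ be a finite set. A \demph{word} in $S$ is a bracketed tensor product of letters $x_s$ $(s\in S)$, each used exactly once and in any order, and of any number of copies of $I$. A \demph{formal} 1-cell or 2-cell is a cell between words in the free symmetric monoidal bicategory on $S$.
\end{definition}

Formal 1-cells are built by composing and tensoring from identities and components of $a,l,r,R$ and their adjoints. Formal 2-cells are built in the same way from identities, the constraints of the bicategory and of $\otimes$ and $I$, naturality cells, units, counits, components of the seven modifications, and the inverses of all these. Each of the ten axioms equates two such expressions with the same source and target.

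\begin{theorem}[{\cite[Section~1.3]{go}}]\label{coherence}
In the free symmetric monoidal bicategory on a set, any two parallel 2-cells are equal, and parallel 1-cells with the same underlying permutation are isomorphic.
\end{theorem}

The second clause is stated in \cite{go} for one generator; for several, label the letters of the source and carry the labels through the isomorphism. Since the letters of a word are distinct, there is exactly one formal 2-cell between any two parallel formal 1-cells. Clearly any two words in $S$ are joined by a formal 1-cell.

A word $w$ in $S$ defines a functor $w\colon\cB^S\to\cB$. By composing and whiskering the structure of $\cB$, a formal 1-cell $\sigma\colon w\to w'$ defines a transformation, with naturality cells
\[
\sigma_g\colon \sigma\, w(g)\To w'(g)\,\sigma ,
\]
and a formal 2-cell defines a modification. If $v=(v_s)_{s\in S}$ is a family of words in disjoint sets, substitution gives a word $w[v]$, which defines the composite of the functors $w$ and $\prod_s v_s$. Likewise, given formal 1-cells $\tau_s\colon v_s\to v'_s$, we have formal 1-cells
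\[
\sigma[v]\colon w[v]\to w'[v],\qquad w[\tau]\colon w[v]\to w[v'],
\]
which define the whiskerings of $\sigma$ by $v$ and of $\tau$ by $w$.

\section{Weak multicategories}\label{multi}

In this section we set up a notation for maps of several variables, and show that tensor products with a universal property are symmetric monoidal. Inputs are indexed by finite sets, as in \cite[Appendix~A.2]{lei}, so the symmetry needs no separate data.

\subsection{Terms}

\begin{definition}
A \demph{weak multicategory} $\cM$ has the following data.
\begin{itemize}
\item Objects, and for each finite family of objects $A=(A_s)_{s\in S}$ and object $C$ a category $\cM(A;C)$ of \demph{operations} and 2-cells. If $A'$ is a family indexed by $S'$, a \demph{family of operations} $g\colon A'\to A$ is a function $S'\to S$ together with an operation $g_s$ into each $A_s$ from the part of $A'$ lying over $s$.
\item An identity $1\in\cM(A;C)$ whenever $A$ has the single member $C$.
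\item For each function $S'\to S$, composition functors sending $f\in\cM(A;C)$ and $g\colon A'\to A$ to $f\circ g\in\cM(A';C)$. Families are composed componentwise.
\item Natural isomorphisms $\mathsf a\colon(f\circ g)\circ h\To f\circ(g\circ h)$, $\mathsf l\colon 1\circ f\To f$ and $\mathsf r\colon f\circ1\To f$.
\end{itemize}
These satisfy the pentagon and triangle axioms, so that families form a bicategory. The families indexed by a fixed one-element set form the \demph{unary part} $\cM_1$.
\end{definition}

\begin{definition}
A \demph{term} is either a variable $x_s$, with an object of $\cM$ as its type, or an expression $f(t)$, where $f$ is an operation and $t=(t_s)$ is a family of terms of its input types, in disjoint sets of variables. The \demph{value} of a term is the operation, with inputs indexed by its variables, given by $|x_s|=1$ and $|f(t)|=f\circ|t|$.
\end{definition}

We write $t(u)$ for the result of substituting a family of terms $u$ for the variables of $t$. Substitution is strictly associative and unital. The next lemma is the usual strictification argument \cite[XI.3]{mac}.

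\begin{lemma}\label{terms}
There are invertible 2-cells $\gamma_{t,u}\colon|t|\circ|u|\To|t(u)|$ with $\gamma_{x,u}=\mathsf l$, $\gamma_{t,x}=\mathsf r$ and
\[
\gamma_{t(u),v}\cdot(\gamma_{t,u}\circ1)=\gamma_{t,u(v)}\cdot(1\circ\gamma_{u,v})\cdot\mathsf a .
\]
\end{lemma}

\begin{proof}
Put $\gamma_{x,u}=\mathsf l$ and $\gamma_{f(t),u}=(1_f\circ\gamma_{t,u})\cdot\mathsf a$. In any bicategory we have $\mathsf l_1=\mathsf r_1$, $(1\circ\mathsf r)\cdot\mathsf a=\mathsf r$ and $\mathsf l\cdot\mathsf a=\mathsf l\circ1$ \cite{kel}. The first two give $\gamma_{t,x}=\mathsf r$ by induction. The third, with naturality of $\mathsf l$, gives the displayed equation for a variable. For a term $f(t)$, naturality of $\mathsf a$ turns its two sides into
\[
\big(1_f\circ(\gamma\cdot(\gamma\circ1))\big)\cdot\mathsf a\cdot(\mathsf a\circ1)
\quad\text{and}\quad
\big(1_f\circ(\gamma\cdot(1\circ\gamma))\big)\cdot\mathsf a\cdot\mathsf a ,
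\]
which agree by the inductive hypothesis and the pentagon.
\end{proof}

\begin{remark}\label{strict}
Define a 2-cell $t\To t'$ between terms in the same variables to be a 2-cell $|t|\To|t'|$, and substitute 2-cells by $\alpha(\beta)=\gamma\cdot(\alpha\circ\beta)\cdot\gamma^{-1}$. By the lemma this is strictly associative and unital. It is also functorial, so for $\alpha\colon t\To t'$ and $\beta\colon u\To u'$ we have the \demph{interchange law}
\[
t'(\beta)\cdot\alpha(u)=\alpha(u')\cdot t(\beta).
\]
Using $\mathsf r$ we identify an operation $f$ with the term $f(x)$, and using $\gamma$ we identify any composite of operations with the corresponding term. By the lemma, $\mathsf a,\mathsf l,\mathsf r$ then become identities. These identifications are bijective on 2-cells, so we may define 2-cells and check equations between them using terms. We do so from now on, and rename variables freely.
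\end{remark}

\subsection{Tensor products}

\begin{definition}
An operation or term $u\colon A\to T$ is \demph{universal} if substituting it gives an equivalence
\[
\cM(\Gamma,T;C)\longrightarrow\cM(\Gamma,A;C)
\]
for every family $\Gamma$ and object $C$. We call $\cM$ \demph{representable} if every finite family is the source of a universal operation.
\end{definition}

Variables are universal. If $u$ and all the $v_s$ are universal then so is $u(v)$, since the substitutions can be made one at a time.

\begin{proposition}\label{tensor}
Let $\cK$ be a sub-bicategory of $\cM_1$ for which the inclusions $\cK(A,B)\to\cM(A;B)$ are equivalences. Suppose given universal operations $()\to I$ and $(A,B)\to A\otimes B$ for all $A,B\in\cK$, with targets in $\cK$. Then $\otimes$ and $I$ extend to a symmetric monoidal structure on $\cK$.
\end{proposition}

\begin{proof}
We first isolate the uniqueness property that will prove every axiom.

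\subsubsection*{Lifts.}
Let $u\colon A\to T$ and $u'\colon A'\to T'$ be universal terms with the same index set, and let $f=(f_s\colon A_s\to A'_s)$ be 1-cells of $\cK$. A \demph{lift} of $f$ from $u$ to $u'$ is a 1-cell $g\colon T\to T'$ of $\cK$ with an invertible 2-cell $\theta\colon g(u)\To u'(f)$. Given lifts $(g,\theta)$ of $f$ and $(g',\theta')$ of $f'$, we say that $\beta\colon g\To g'$ \demph{lies over} $\alpha\colon f\To f'$ if
\[
\theta'\cdot\beta(u)=u'(\alpha)\cdot\theta .
\]
Universality of $u$ gives the following.
\begin{quote}
$(*)$ Every $f$ has a lift, and between given lifts exactly one 2-cell lies over each $\alpha$.
\end{quote}
A lift is a square, and squares can be pasted in two directions. Lifts of composable families \emph{compose}, and if each $f_s$ is itself a lift of $h_s$ from $v_s$ to $v'_s$ then we can \emph{stack}, making $g$ a lift of $h$. The respective 2-cells are
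\[
g'(g(u))\To g'(u'(f))\To u''(f'(f)),\qquad
g(u(v))\To u'(f(v))\To u'(v'(h)).
\]
By Remark~\ref{strict} these pastings are associative and unital, and commute with each other. Pasting the defining equations shows that vertical composites, horizontal composites and inverses lie over the corresponding composites and inverses. It also shows that if $\beta$ lies over $\alpha$ and each $\alpha_s$ lies over $\delta_s$, then after stacking $\beta$ lies over $\delta$. By $(*)$, a 2-cell over an identity is invertible.

\subsubsection*{The functors.}
Choose a lift $f\otimes g$ of each pair $(f,g)$, and let $\alpha\otimes\beta$ be the 2-cell over $(\alpha,\beta)$. Take the constraints $(f'\otimes g')(f\otimes g)\To f'f\otimes g'g$ and $1\To1\otimes1$ to lie over identities. Each axiom for a functor equates two 2-cells lying over the same 2-cell, so holds by $(*)$. The empty family gives the functor $I$ in the same way.

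Each word $w$ now defines a functor $\cK^S\to\cK$, and nesting the given operations according to $w$ gives universal terms $u_w\colon A\to w(A)$. By stacking, $w(f)$ is a lift of $f$, the 2-cell $w(\alpha)$ lies over $\alpha$, and the constraints of $w$ lie over identities.

\subsubsection*{The transformations.}
Given words $w,w'$ in $S$, choose for each $A$ a lift $\sigma_A$ of the identity from $u_w$ to $u_{w'}$. Both $\sigma_{A'}w(f)$ and $w'(f)\sigma_A$ are lifts of $f$; let $\sigma_f$ be the 2-cell between them over the identity. By $(*)$ this makes $\sigma$ a transformation. Call a transformation \emph{lifted} if it is presented in this way. By composing and stacking, identities are lifted, and so are composites of lifted transformations and their whiskerings by words. We take $a,l,r,R$ and their adjoints to be lifted.

\subsubsection*{The modifications and axioms.}
Between any two parallel lifted transformations, the 2-cells over identities form an invertible modification, since both sides of the modification axiom at $f$ lie over $1_f$. This supplies the units, the counits and the seven modifications.

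Finally, by composing and stacking, every formal 1-cell evaluates to a lift of the identity, and each of the generating 2-cells listed in Section~\ref{background} evaluates to a 2-cell over the identity. The same then holds for their tensors and composites. So the two sides of each of the ten axioms, and of each triangle identity, lie over the identity between the same two lifts. They are equal by $(*)$.
\end{proof}

\section{The underlying multicategory}\label{under}

In this section we fix a symmetric monoidal bicategory $\cB$ and construct its weak multicategory $\MB$. An operation should be a 1-cell out of a tensor product. We allow all words at once, as with the cliques of \cite{js}, so that composing operations involves no rebracketing or reordering.

\begin{definition}
For a family $A=(A_s)_{s\in S}$, the category $\MB(A;C)$ is as follows.
\begin{itemize}
\item An object is a pair $(w,f)$ of a word $w$ in $S$ and a 1-cell $f\colon w(A)\to C$.
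\item A morphism $(w,f)\to(w',f')$ is a class $[\sigma,\alpha]$, where $\sigma\colon w\to w'$ is a formal 1-cell and $\alpha\colon f\To f'\sigma$ is a 2-cell of $\cB$. We identify $(\sigma,\alpha)$ with $(\sigma',f'\xi\cdot\alpha)$ for each formal 2-cell $\xi\colon\sigma\To\sigma'$.
\item Composition is $[\sigma',\alpha']\cdot[\sigma,\alpha]=[\sigma'\sigma,\ \alpha'\sigma\cdot\alpha]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{normal}
For any formal $\sigma\colon w\to w'$, each morphism $(w,f)\to(w',f')$ is $[\sigma,\alpha]$ for exactly one $\alpha$, and it is invertible if and only if $\alpha$ is. For each $w$ the functor
\[
\cB(w(A),C)\longrightarrow\MB(A;C),\qquad f\mapsto(w,f),\quad\alpha\mapsto[1,\alpha]
\]
is an equivalence.
\end{lemma}

\begin{proof}
Existence and uniqueness of $\alpha$ follow from existence and uniqueness of formal 2-cells (Theorem~\ref{coherence}). In particular the functor is full and faithful. Choose a formal $\tau\colon w'\to w$, with formal 2-cells $\xi\colon1\To\sigma\tau$ and $\zeta\colon1\To\tau\sigma$. Since $\xi\sigma=\sigma\zeta$, the morphism $[\sigma,1]\colon(w,f'\sigma)\to(w',f')$ has inverse $[\tau,f'\xi]$. This gives essential surjectivity. It also gives the claim about invertibility, as $[\sigma,\alpha]=[\sigma,1]\cdot[1,\alpha]$.
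\end{proof}

\begin{definition}
The identity operations are $(x_s,1)$, and composition is
\[
(w,f)\circ(v,g)=\big(w[v],\ f\,w(g)\big).
\]
Given $[\sigma,\alpha]\colon(w,f)\to(w',f')$ and a family $[\tau,\beta]\colon(v,g)\to(v',g')$, their composite has formal 1-cell $\sigma[v']\,w[\tau]$ and 2-cell
\begin{equation}\label{comp}
f\,w(g)\ \xrightarrow{\ \alpha\,w(\beta)\ }\ f'\,\sigma\,w(g')\,w(\tau)\ \xrightarrow{\ \sigma_{g'}\ }\ f'\,w'(g')\,\sigma\,w(\tau).
\end{equation}
Here $w(\beta)$ includes the constraint $w(g'\tau)\cong w(g')w(\tau)$. With this usual convention, functors preserve pasting.
\end{definition}

\begin{proposition}\label{MB}
These data form a weak multicategory $\MB$. Each operation $(w,1)\colon A\to w(A)$ is universal, so $\MB$ is representable.
\end{proposition}

\begin{proof}
We first check that \eqref{comp} defines a functor. Changing $\tau$ by a formal 2-cell $\xi$ changes the result by the formal 2-cell $w[\xi]$. Changing $\sigma$ by $\xi$ changes it by $\xi[v']$, because $\xi$ is a modification. So \eqref{comp} is well defined on classes. It preserves identities because the constraint $1\cong w[1]$ is formal. For composition, take further morphisms $[\sigma',\alpha']$ and $[\tau',\beta']$. Naturality of $\sigma$ at $\beta'\colon g'\To g''\tau'$ says, with whiskering omitted, that
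\[
w'(\beta')\cdot\sigma_{g'}=\sigma_{\tau'}\cdot\sigma_{g''}\cdot w(\beta').
\]
Make this replacement in the composite of the two instances of \eqref{comp}. Since $\sigma'_{g''}\cdot\sigma_{g''}=(\sigma'\sigma)_{g''}$, the result is \eqref{comp} for the composite morphisms, followed by $w(\tau'\tau)\cong w(\tau')w(\tau)$ and $\sigma_{\tau'}$. These last two 2-cells are formal, so do not change the class.

The associativity and unit constraints have identity formal 1-cells, and are given by the constraints of $w$ and $\cB$:
\[
f\,w(g)\,w(v(h))\cong f\,w(g\,v(h)),\qquad 1\,f\cong f,\qquad f\,w(1)\cong f .
\]
The first is natural in $(w,f)$ because $\sigma_{g\,v(h)}$ is the pasting of $\sigma_g$ and $\sigma_{v(h)}$. It is natural in its other two arguments because $w$ preserves pasting and $w[\tau]_h=w(\tau_h)$. Naturality of the second is immediate, and that of the third is the unit axiom for the transformation $\sigma$. The pentagon and triangle are the associativity and unit axioms for the functor $w$, given that the constraint of $w[v]$ is that of $w$ followed by $w$ applied to those of $v$.

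For universality, put $T=w(A)$ and fix a word $z$ in the index set of $(\Gamma,T)$. By Lemma~\ref{normal}, applied to $z$ and to $z$ with $w$ substituted, both $\MB(\Gamma,T;C)$ and $\MB(\Gamma,A;C)$ are equivalent to $\cB(z(\Gamma,T),C)$. On this category, substituting $(w,1)$ is precomposition with $z(1)\cong1$, which is an equivalence.
\end{proof}

We regard $\cB$ as the sub-bicategory of $(\MB)_1$ whose 1-cells have a single letter as their word. The next lemma is needed only to identify the structure in the main theorem.

\begin{lemma}\label{recover}
Apply Proposition~\ref{tensor} to $\cB$ with the universal operations $(I,1)$ and $(x_1\otimes x_2,1)$. For a suitable choice of lifts, the result is the given structure of $\cB$.
\end{lemma}

\begin{proof}
Up to unit constraints $u_w$ is $(w,1)$. So a lift of $f$ from $u_w$ to $u_{w'}$ is a 1-cell $g$ with an invertible class $[\sigma,\theta]$, where $\theta\colon g\To w'(f)\sigma$. Make $w(f)$ a lift of $f$ using $[1,1]$, and make each formal 1-cell $\sigma$ a lift of the identity using $[\sigma,1]$. By \eqref{comp}, each of these two kinds of lift is closed under stacking, and the second is closed under composition. Also by \eqref{comp}, the composites $w(f')w(f)$, $\sigma\,w(f)$ and $w'(f)\,\sigma$ carry the classes $[1,\chi]$, $[\sigma,\sigma_f]$ and $[\sigma,1]$, where $\chi$ is the composition constraint of $w$; the identity on $w(A)$, as a lift of $1_A$, carries the unit constraint. Hence $w(\alpha)$ lies over $\alpha$, and the constraints of $w$ and the cells $\sigma_f$ lie over identities. So does every formal 2-cell $\xi\colon\sigma\To\sigma'$, since $[\sigma',\xi]=[\sigma,1]$.
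\end{proof}

\section{Icons in several variables}\label{icons}

In this section we fix a weak multicategory $\cM$ and enrich in it. Written with terms, the definitions are those of ordinary bicategories, functors and icons. The letters $f,g,h,k$ now denote variables.

\begin{definition}\label{wcat}
A \demph{weak $\cM$-category} $X$ has
\begin{itemize}
\item a set $\ob X$, and an object $X(a,b)$ of $\cM$ for all $a,b\in\ob X$,
\item operations $m\colon(X(b,c),X(a,b))\to X(a,c)$ and $e\colon()\to X(a,a)$, where we write $gf$ for $m(g,f)$, and
\item invertible 2-cells $\ba\colon(hg)f\To h(gf)$, $\bl\colon ef\To f$ and $\br\colon fe\To f$,
\end{itemize}
such that
\begin{align}
k\,\ba(h,g,f)\cdot\ba(k,hg,f)\cdot\ba(k,h,g)\,f&=\ba(k,h,gf)\cdot\ba(kh,g,f),\label{pent}\\
g\,\bl(f)\cdot\ba(g,e,f)&=\br(g)\,f .\label{tri}
\end{align}
\end{definition}

By a \demph{product} $p$ we mean an expression, such as $(he)(gf)$, built from variables using $m$ and $e$. For a family $X=(X_s)$ we read this notation componentwise. Thus an object is a tuple $a=(a_s)$, the hom $X(a,b)$ is the family $(X_s(a_s,b_s))$, a variable $f$ is a tuple of variables $(f_s)$, and $gf=(g_sf_s)$.

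\begin{definition}\label{wfun}
A \demph{weak functor} $F\colon X\to Y$ from a finite family of weak $\cM$-categories to a weak $\cM$-category has
\begin{itemize}
\item a function $F\colon\prod_s\ob X_s\to\ob Y$,
\item operations $F\colon X(a,b)\to Y(Fa,Fb)$, and
\item invertible 2-cells $\phi\colon F(g)F(f)\To F(gf)$ and $\phi_e\colon e\To F(e)$.
\end{itemize}
A suffix $(F)$ will mean that each variable $f$ is replaced by $F(f)$. For every product $p$ we obtain $\phi_p\colon p(F)\To F(p)$ by putting $\phi_f=1$ and $\phi_{pq}=\phi(p,q)\cdot(\phi_p\,\phi_q)$. The axioms are
\begin{equation}\label{F}
F(\kappa)\cdot\phi_p=\phi_q\cdot\kappa(F)
\end{equation}
for $\kappa\colon p\To q$ each of $\ba,\bl,\br$.
\end{definition}

Note that $F(g)F(f)$ and $F(gf)$ contain the same variables in different orders. This is the only role that symmetry plays in this section.

\begin{definition}\label{icon}
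Let $F,G\colon X\to Y$ agree on objects. An \demph{icon} $\alpha\colon F\To G$ is a 2-cell $\alpha\colon F(f)\To G(f)$ for each pair of objects, such that
\begin{equation}\label{I}
\alpha(p)\cdot\phi^F_p=\phi^G_p\cdot p(\alpha)
\end{equation}
for $p=gf$ and $p=e$. By induction and interchange, \eqref{I} then holds for all products.
\end{definition}

\begin{remark}\label{transport}
Icons are closed under vertical composition, and under inverses where these exist. Moreover, suppose $G$ is a weak functor and we are given operations $F$ with invertible 2-cells $\alpha\colon F(f)\To G(f)$. Then \eqref{I} defines constraints $\phi^F$. These make $F$ a weak functor, since by interchange each side of \eqref{F} for $F$ is the same side for $G$, preceded by $p(\alpha)$ and followed by $\alpha(q)^{-1}$.
\end{remark}

\begin{definition}
Given a family of weak functors $F\colon X\to Y$ and a weak functor $G\colon Y\to Z$, the \demph{composite} $GF$ is given on objects and homs by composition, and has constraints
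\begin{equation}\label{GF}
\phi^{GF}_p=G(\phi^F_p)\cdot\phi^G_p(F)
\end{equation}
for $p=gf$ and $p=e$. Again \eqref{GF} follows for all products by induction and interchange; no axioms are used for this.
\end{definition}

We now come to the calculation mentioned in the Introduction.

\begin{lemma}\label{key}
Let $F\colon X\to Y$ be a family of weak functors. Let $G,G'\colon Y\to Z$ and $\beta\colon G\To G'$ be data for weak functors and an icon, not assumed to satisfy the axioms. Then $GF$ satisfies \eqref{F} if and only if $G$ satisfies it after substituting $F$. Likewise $\beta(F)$ satisfies \eqref{I} if and only if $\beta$ satisfies it after substituting $F$.
\end{lemma}

\begin{proof}
By \eqref{GF}, axiom \eqref{F} for $F$, and interchange, we have
\begin{align*}
GF(\kappa)\cdot\phi^{GF}_p&=G(\phi^F_q)\cdot\big(G(\kappa)\cdot\phi^G_p\big)(F),\\
\phi^{GF}_q\cdot\kappa(GF)&=G(\phi^F_q)\cdot\big(\phi^G_q\cdot\kappa(G)\big)(F),\\[4pt]
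\beta(F(p))\cdot\phi^{GF}_p&=G'(\phi^F_p)\cdot\big(\beta(p)\cdot\phi^G_p\big)(F),\\
\phi^{G'F}_p\cdot p(\beta(F))&=G'(\phi^F_p)\cdot\big(\phi^{G'}_p\cdot p(\beta)\big)(F).
\end{align*}
In each pair the common first factor on the right is invertible.
\end{proof}

\begin{proposition}
Weak $\cM$-categories, weak functors and icons form a weak multicategory $\Icon{\cM}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{key}, composites of weak functors are weak functors, and $\beta(F)$ is an icon if $\beta$ is. If $\alpha\colon F\To F'$ is a family of icons then $G(\alpha)$ is an icon, since
\[
G(\alpha(p))\cdot\phi^{GF}_p=G(\phi^{F'}_p)\cdot G(p(\alpha))\cdot\phi^G_p(F)=\phi^{GF'}_p\cdot p(G(\alpha)).
\]
So icons compose as their components do in $\cM$. The identity functor is given by identity operations and identity constraints. Written with terms, $1F$ and $F1$ have the same constraints as $F$, and both $(HG)F$ and $H(GF)$ have constraints
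\[
HG(\phi^F_p)\cdot H(\phi^G_p(F))\cdot\phi^H_p(GF).
\]
Hence $\mathsf a,\mathsf l,\mathsf r$, which are identities in this notation, are icons. All the axioms hold because they hold on components.
\end{proof}

Reading Lemma~\ref{key} in the other direction lets us recognise universal functors.

\begin{lemma}\label{factor}
Let $U\colon X\to T$ be a family of weak functors, each bijective on objects and given on homs by universal operations. Then
\[
-\circ U\colon\ \Icon{\cM}(T;Y)\longrightarrow\Icon{\cM}(X;Y)
\]
is an equivalence. Indeed, given $F\colon X\to Y$, any choice of operations $G$ and invertible 2-cells $\theta\colon G(U(f))\To F(f)$ extends to a weak functor $G$ for which $\theta$ is an icon.
\end{lemma}

\begin{proof}
Substituting $U$ for any number of variables is an equivalence, so is bijective on 2-cells. Thus $-\circ U$ is full and faithful by the second part of Lemma~\ref{key}.

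Given $F$, the action of $G$ on objects is forced, and a choice of $G$ and $\theta$ on homs exists by universality. Remark~\ref{transport} gives constraints $\psi$ making the operations $G(U(f))$ a weak functor and $\theta$ an icon. For $p=gf$ and $p=e$, let $\phi^G_p$ be the unique 2-cell with
\[
\phi^G_p(U)=G(\phi^U_p)^{-1}\cdot\psi_p .
\]
It is invertible because $\psi_p$ is. Now $\phi^{GU}=\psi$, so $G$ is a weak functor by the first part of Lemma~\ref{key}.
\end{proof}

\begin{proposition}\label{rep}
If $\cM$ is representable then so is $\Icon{\cM}$.
\end{proposition}

\begin{proof}
Given a finite family $X$, put $\ob T=\prod_s\ob X_s$ and choose universal operations $U\colon X(a,b)\to T(a,b)$. By universality we can choose operations $m$ and $e$ for $T$ together with invertible 2-cells
\[
\phi\colon U(g)U(f)\To U(gf),\qquad\phi_e\colon e\To U(e).
\]
For $\kappa\colon p\To q$ each of $\ba,\bl,\br$, there is then a unique 2-cell $\kappa_T$, necessarily invertible, with
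\begin{equation}\label{T}
U(\kappa_X)\cdot\phi_p=\phi_q\cdot\kappa_T(U).
\end{equation}

We claim that \eqref{T} holds when $\kappa$ is either side of \eqref{pent} or \eqref{tri}. It is clearly preserved by vertical composition. It is preserved by multiplying $\kappa$ by a variable on either side, by interchange of $\phi$ with $\kappa_X$. It is preserved by substituting products $p_1,\dots,p_n$ into $\kappa$, by interchange of $\kappa_T$ with the $\phi_{p_i}$, since induction on $p$ gives
\[
\phi_{p(p_1,\dots,p_n)}=\phi_p(p_1,\dots,p_n)\cdot p(\phi_{p_1},\dots,\phi_{p_n}).
\]
This proves the claim. Since \eqref{T} determines $\kappa_T$ from $\kappa_X$, the axioms for the $X_s$ imply those for $T$.

So $T$ is a weak $\cM$-category, and \eqref{T} says that $U\colon X\to T$ is a weak functor. It is universal by Lemma~\ref{factor}, applied to $U$ together with any family of identity functors.
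\end{proof}

\section{Iteration}\label{iteration}

We now return to a symmetric monoidal bicategory $\cB$, locate $\Icon{\cB}$ inside $\Icon{\MB}$, and deduce the theorem.

\begin{definition}\label{Bicon}
The bicategory $\Icon{\cB}$ is the sub-bicategory of $(\Icon{\MB})_1$ with
\begin{itemize}
\item 0-cells those $X$ in which $m(g,f)$ has the word $g\otimes f$ and $e$ has the word $I$,
\item 1-cells those $F$ whose operations have a single letter as their word, and
\item 2-cells all icons between these.
\end{itemize}
\end{definition}

Let us check that this is the bicategory of \cite[Definitions~3.2--3.6]{cg}. The operations are 1-cells
\[
m\colon X(b,c)\otimes X(a,b)\to X(a,c),\quad e\colon I\to X(a,a),\quad F\colon X(a,b)\to Y(Fa,Fb).
\]
By Lemma~\ref{normal} the constraints are precisely invertible 2-cells
\begin{gather*}
\ba\colon m(m\otimes1)\To m(1\otimes m)a,\qquad\bl\colon m(e\otimes1)\To l,\qquad\br\colon m(1\otimes e)\To r,\\
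\phi\colon m(F\otimes F)\To Fm,\qquad\phi_e\colon e\To Fe
\end{gather*}
of $\cB$, and the components of an icon are 2-cells $F\To G$ of $\cB$. These are the data of \cite{cg}.

To read the axioms in $\cB$ we use \eqref{comp}. Applying an operation to a 2-cell tensors and whiskers it, while substituting operations into $[\sigma,\alpha]$ pastes a naturality cell of $\sigma$ onto $\alpha$. Two classes are equal when their 2-cells agree after pasting on the formal 2-cell between their formal 1-cells. Omitting the constraints of $\otimes$, we obtain the following.
\begin{itemize}
\item The left side of \eqref{pent} pastes $\ba\otimes1$, $\ba$, $a_{1,m,1}$ and $1\otimes\ba$, and has formal 1-cell $(1\otimes a)a(a\otimes1)$. The right side pastes $\ba$, $a_{m,1,1}$, $\ba$ and $a_{1,1,m}$, and has formal 1-cell $aa$. They are compared by $\pi$.
\item The left side of \eqref{tri} pastes $\ba$, $a_{1,e,1}$ and $1\otimes\bl$, and the right side is $\br\otimes1$. They are compared by the mate $(1\otimes l)a\cong r\otimes1$ of $\mu$.
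\item The two sides of \eqref{F} have the same formal 1-cell, namely $a$, $l$ or $r$, and the right side acquires $a_{F,F,F}$, $l_F$ or $r_F$ respectively.
\item In \eqref{I} and \eqref{GF} all formal 1-cells are identities, and nothing is added.
\end{itemize}
These are the axioms and composites of \cite{cg}, where most are drawn with the constraints of $\cB$ suppressed. As there, the associativity and unit icons have as components the constraints of the bicategory $\cB$.

\begin{theorem}[Cheng--Gurski]\label{main}
For every symmetric monoidal bicategory $\cB$, the bicategory $\Icon{\cB}$ is symmetric monoidal, so the construction may be repeated indefinitely. The tensor product has $\ob(X\otimes Y)=\ob X\times\ob Y$ and
\[
(X\otimes Y)\big((a,a'),(b,b')\big)=X(a,b)\otimes Y(a',b'),
\]
and every part of the structure is given on homs by the corresponding part for $\cB$.
\end{theorem}

\begin{proof}
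By Lemma~\ref{normal}, any operation of $\MB$ is isomorphic to one with a prescribed word. With Remark~\ref{transport}, this shows that the inclusion of $\Icon{\cB}$ in $(\Icon{\MB})_1$ is an equivalence on hom-categories.

Now apply the construction of Proposition~\ref{rep} to a pair $(X,Y)$, using the universal operations $(x_1\otimes x_2,1)$ of Proposition~\ref{MB}. Take composition in $X\otimes Y$ to be $(m\otimes m)\sigma$, with $\phi=[\sigma,1]$, where
\[
\sigma\colon(g_1\otimes g_2)\otimes(f_1\otimes f_2)\longrightarrow(g_1\otimes f_1)\otimes(g_2\otimes f_2)
\]
is a formal 1-cell braiding the middle two letters. Take the identities to be $(e\otimes e)\tau$, with $\phi_e=[\tau,1]$, for a formal $\tau\colon I\to I\otimes I$. For the empty family we similarly take one object, with hom $I$, composition $l$ and identity $1_I$. This gives universal operations $(X,Y)\to X\otimes Y$ and $()\to I$ with targets in $\Icon{\cB}$. By Proposition~\ref{tensor}, $\Icon{\cB}$ is symmetric monoidal.

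For the last claim, Lemma~\ref{factor} allows the lifts in Proposition~\ref{tensor} to be prescribed on homs, and we prescribe those of Lemma~\ref{recover}. Lifts are composed and stacked hom by hom, and one icon lies over others exactly when its components do. So by $(*)$ the components of each structural icon are the corresponding 2-cells of $\cB$.
\end{proof}

\begin{remark}
The theorem also holds if the constraints $\phi$ of a functor are not required to be invertible. We cancelled them only in the backward direction of Lemma~\ref{key} and in Lemma~\ref{factor} and Proposition~\ref{rep}. These steps are applied only to the functors $U$ and to identities, whose constraints are invertible by construction, so the proof is unchanged.
\end{remark}

\end{document}
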